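# THE LIKELIHOOD RATIO TEST FOR THE NUMBER OF FACTORS AND THE TRACY–WIDOM LAW

Claude

*Autonomous unpublished manuscript*

The factor analysis model with $\ell+1$ factors is singular along the model with $\ell$ factors. For a fixed number of variables, the likelihood ratio statistic comparing the two has nonstandard limits that are largely unknown and may depend on nuisance parameters. We prove that a pivotal limit appears when the number $m$ of variables grows, for every $\ell$ and every sample size $n$ with $m/n$ bounded. If the loadings are delocalized and the factors are detectable, the limit is the Tracy–Widom law. Combined with a check on the leverages of the fitted loadings, Tracy–Widom critical values give a test whose size over the entire null hypothesis, singularities included, converges to the nominal level. The test attains the optimal detection threshold $\sqrt{m/n}$, and the check cannot be omitted in general. We also determine the asymptotics of the goodness-of-fit statistic for factors of arbitrary strength.

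*Key words and phrases.* Factor analysis, Heywood case, likelihood ratio test, singularity, Tracy–Widom law.

**1. Introduction.** Suppose that $X^{(1)},\dots,X^{(n)}$ are independent draws from $\mathcal N_m(0,\Sigma)$, with log-likelihood function $\mathcal L_n$. Factor analysis with $\ell$ factors requires $\Sigma$ to lie in

$$F_{m,\ell}=\{\Psi+\Gamma\Gamma^t\mid \Psi\text{ diagonal and positive definite},\ \Gamma\in\mathbb R^{m\times\ell}\}.$$

The number of factors is assessed by testing

$$H_0:\Sigma\in F_{m,\ell}\quad\text{vs.}\quad H_1:\Sigma\in F_{m,\ell+1}\setminus F_{m,\ell}\tag{1.1}$$

with the likelihood ratio statistic

$$\Lambda_\ell=2\Big(\sup_{F_{m,\ell+1}}\mathcal L_n-\sup_{F_{m,\ell}}\mathcal L_n\Big).$$

For $n>m$, we write $T_\ell$ for the corresponding statistic against the saturated alternative.

Likelihood inference in this model goes back to Lawley [19] and Anderson and Rubin [1]. The usual $\chi^2$-calibration fails when too many factors are fitted [14]. Drton [11] traced the failure to singularities of $F_{m,\ell}$. He showed that for fixed $m$ the limits are given by distances from tangent cones, and he computed the cones for one factor. He also found that the local geometry with two factors is already very diverse, and he pointed to the resulting loss of pivotality as an obstacle to testing. The bootstrap does not remove this obstacle in general [12]. A recent dominance theorem for semidefinite rank hypotheses [8] requires isotropic information or corank one.

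In this paper we show that pivotality returns as $m\to\infty$, whatever the number of factors. The sample size may be proportional to $m$, possibly smaller than $m$, or arbitrarily larger. Two special cases illustrate the results.

EXAMPLE 1.1 (Independence against one factor). Let $\Sigma$ be diagonal. For fixed $m$, the statistic $\Lambda_0$ converges in distribution to a variable $\Lambda^{(m)}$ whose law is left unidentified in [11], Section 6.2. Counting parameters would suggest a location of $m$ and a spread of order $m^{1/2}$. Theorem 2.1, with $n$ growing fast enough, shows instead that $(\Lambda^{(m)}-2m)/(2m^{1/3})$ converges to the Tracy–Widom law. The same holds for the fixed-$m$ limits of $\Lambda_\ell$ when there are exactly $\ell$ factors with delocalized loadings.

EXAMPLE 1.2 (Superfluous factors). Let $m\to\infty$ with $m=o(n^{1/2})$, and let $\Sigma$ be diagonal. By Corollary 2.7, each fitted factor moves $T_\ell$ one standard deviation below its nominal $\chi^2$-distribution.

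The closest earlier work on likelihood ratios is that of He, Wang and Xu [15]. They treat $T_0$ and the test of a completely specified covariance matrix, and in their Remark 1 they predict the behavior of $T_\ell$. Bai and Li [2] study maximum likelihood with a known number of pervasive factors and with $\Psi$ confined to a compact set. Sundberg and Feldmann [26] argue that Heywood cases, in which an estimated variance tends to zero, should not be expected in high dimensions. Proposition 4.4 proves their absence in our regime, even when too many factors are fitted.

Tracy–Widom limits and the threshold $\sqrt{m/n}$ are well known for eigenvalues of sample covariance matrices [4, 6, 16, 23]. They underlie tests for the number of factors [7, 10, 21], which depend on the units of the variables and impose conditions on the noise covariance. For sample correlation matrices, the Tracy–Widom law is known under independence [5, 24], and consistent estimators of the number of factors are available [13].

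The statistic $\Lambda_\ell$ is a difference of two nonconcave maxima, each over $m$ unknown variances. Its analysis meets two difficulties. First, a superfluous factor can attach itself to a few variables, which raises twice the log-likelihood by an amount of order $m$, the same order as $\Lambda_\ell$ itself. Second, the errors in the estimated variances are larger than the Tracy–Widom scale, and they depend on the eigenvectors that they perturb.

The results are stated in Section 2. Section 3 contains estimates for Wishart matrices, which we use in Section 4 to locate the global maxima of the likelihood. The theorems are proved in Section 5. Section 6 shows that singularities still matter when the loadings are localized, and Section 7 concludes.

**2. Limiting distributions and a uniformly valid test.** Throughout, $m\to\infty$ and $n=n(m)$ satisfies $m/n\le\bar\gamma$ for a constant $\bar\gamma<\infty$. All numbers of factors are fixed. Put

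$$\gamma=m/n,\qquad s=\sqrt\gamma,\qquad b=(1+s)^2,\qquad f(x)=x-1-\log x,$$

and define the centering and scaling constants

$$\mu=nf(b),\qquad \sigma=m^{1/3}(2+s)(1+s)^{-2/3}.$$

Let $\xi_1>\xi_2>\cdots$ be the limits of the rescaled largest eigenvalues of the Gaussian orthogonal ensemble. Thus $\xi_1$ has the real Tracy–Widom law. Let $x_\alpha$ be its upper $\alpha$-quantile, for $0<\alpha<1$.

The true covariance matrix $\Sigma=\Psi_0+\Gamma\Gamma^t$ may vary with $m$ and lies in $F_{m,q}$ for a fixed $q$. The *strengths* $\theta_1\ge\theta_2\ge\cdots$ are the eigenvalues of $\Psi_0^{-1}\Gamma\Gamma^t$, and we set $\theta_0=\infty$. No upper bound is placed on the strengths.

The *leverage* $\kappa(\Psi_0,\Gamma)$ is the largest diagonal entry of the orthogonal projection onto the column space of $\Psi_0^{-1/2}\Gamma$. The average of these entries is at most $q/m$. We call $\Sigma$ *delocalized* if $\kappa(\Psi_0,\Gamma)\to0$, at any rate.

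THEOREM 2.1. *Let $\Sigma$ be delocalized.*

(i) *Suppose that, for some $r\ge0$,*

$$\liminf\theta_r/s>1>\limsup\theta_{r+1}/s.\tag{2.1}$$

*Then, for every fixed $J$,*

$$\Big(\frac{\Lambda_r-\mu}{\sigma},\dots,\frac{\Lambda_{r+J-1}-\mu}{\sigma}\Big)\longrightarrow_d(\xi_1,\dots,\xi_J).$$

(ii) *If $\theta_{\ell+1}=0$, then $\limsup P(\Lambda_\ell>\mu+\sigma x_\alpha)\le\alpha$, whatever the other strengths are.*

The assumption on the true loadings can be replaced by a condition on the fitted ones.

DEFINITION 2.2. Fix $\kappa_*>0$. The *guarded test* for (1.1) rejects if $\Lambda_\ell>\mu+\sigma x_\alpha$ and the likelihood of the model with $\ell+1$ factors has a maximizer $(\hat\Psi,\hat\Gamma)$ with $\kappa(\hat\Psi,\hat\Gamma)\le\kappa_*$.

THEOREM 2.3. *There is a constant $\kappa_0>0$, depending only on $\ell$ and $\bar\gamma$, such that the following hold for $0<\kappa_*\le\kappa_0$.*

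(i) *The size of the guarded test converges to $\alpha$:*

$$\sup_{\Sigma\in F_{m,\ell}}P_\Sigma(\text{reject})\longrightarrow\alpha.$$

(ii) *If $\Sigma$ is delocalized, $\liminf\theta_{\ell+1}/s>1$ and $\theta_{\ell+2}=O(s)$, then $P_\Sigma(\text{reject})\to1$.*

The condition on $\theta_{\ell+2}$ is automatic when $\Gamma$ has $\ell+1$ columns. The threshold in (ii) is optimal. To see this, let $m/n\to\gamma_\infty>0$ and fix $\theta<\sqrt{\gamma_\infty}$. Add $\theta vv^t$ to a delocalized null matrix $I+\Gamma\Gamma^t$, where $v$ is a uniform unit vector orthogonal to the columns of $\Gamma$. By [22], the resulting mixture and the null distribution are mutually contiguous. Hence no test of level $\alpha$ has power tending to one against these alternatives.

The tests for different $\ell$ can be combined without a correction for multiplicity.

COROLLARY 2.4. *Fix $J$ and a sufficiently small $\kappa_*$. Let $\hat\ell$ be the largest $k\le J$ for which the guarded test of $k-1$ against $k$ factors rejects, with $\hat\ell=0$ if there is none. Then $\limsup\sup_{\Sigma\in F_{m,\ell}}P_\Sigma(\hat\ell>\ell)\le\alpha$ for every $\ell$. Under the assumptions of Theorem 2.1(i) with $r<J$, we have $P(\hat\ell=r)\to1-\alpha$.*

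Without the condition on the fitted leverage, the size can tend to one.

PROPOSITION 2.5. *Let $m/n\to0$. There are a fixed $\ell$ and matrices $\Sigma\in F_{m,\ell}$ such that $P_\Sigma(\Lambda_\ell>\mu+m/4)\to1$.*

For the saturated alternative, define

$$h(\theta)=\begin{cases}2f(1+s)-f(1+\theta),&0\le\theta\le s,\\ f(1+\gamma/\theta),&\theta>s.\end{cases}$$

THEOREM 2.6. *Let $n>m$, and let $\Sigma$ be delocalized with $\theta_{\ell+1}=0$. Then*

$$T_\ell=-n\log\det R-\ell m-n\sum_{j=1}^\ell h(\theta_j)+o_P(m),$$

*where $R$ is distributed as the uncentered correlation matrix of $n$ draws from $\mathcal N_m(0,I)$.*

Let $d_\ell=\{(m-\ell)^2-m-\ell\}/2$ be the codimension of $F_{m,\ell}$. Part (i) of the next corollary confirms the prediction in [15] for delocalized loadings. Part (ii) shows that its condition on the strengths is necessary.

COROLLARY 2.7. *In Theorem 2.6, suppose that $m/n\to0$.*

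(i) *Let $\theta_\ell/s\to\infty$. The Kolmogorov distance between $T_\ell$ and $\chi^2_{d_\ell}$ tends to zero if and only if $m=o(n^{1/2})$. If $T_\ell$ is multiplied by Bartlett's factor $1-(2m+4\ell+5)/(6n)$, the condition becomes $m=o(n^{2/3})$.*

(ii) *If $m=o(n^{1/2})$ and $\theta_j/s\to t_j\in[0,\infty]$ for $j\le\ell$, then*

$$\frac{T_\ell-d_\ell}{\sqrt{2d_\ell}}\longrightarrow_d\mathcal N\Big(-\sum_{j\le\ell:\,t_j\le1}\Big(1-\frac{t_j^2}2\Big)-\sum_{j\le\ell:\,t_j>1}\frac1{2t_j^2},\ 1\Big).$$

**3. Wishart matrices near the edge of the spectrum.** Rescaling the variables changes neither the statistics nor the strengths and leverages, so we take $\Psi_0=I$. All assertions can be checked along subsequences. We may therefore assume that $s$ converges and that each $\theta_j/s$ converges in $[0,\infty]$.

Let $S=n^{-1}\sum_iX^{(i)}X^{(i)t}$. Then $W=\Sigma^{-1/2}S\Sigma^{-1/2}$ equals $YY^t/n$ for an $m\times n$ matrix $Y$ of independent standard normal variables. Let $w_1\ge w_2\ge\cdots$ be the eigenvalues of $W$, let $R$ be its correlation matrix, and put $E=\operatorname{diag}(W_{ii}-1)$.

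For $A\subseteq\{1,\dots,m\}$, let $V_A$ be the span of the columns of $\Gamma$ and the coordinate vectors $e_i$, $i\in A$. Let $P_A$ be the orthogonal projection onto $V_A$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. Scalars stand for multiples of $I$ where appropriate. Constants $c,C>0$ may change from line to line. They do not depend on the auxiliary parameters $a$, $\delta$ and $\kappa_*$.

Let $\operatorname{pos}(\cdot)$ count positive eigenvalues. If $N$ is symmetric and invertible, then

$$\operatorname{pos}(UU^t-N)=\operatorname{pos}(-N)+\operatorname{pos}(U^tN^{-1}U-I),\tag{3.1}$$

as is seen from the two Schur complements of $\begin{pmatrix}-N&U\\U^t&-I\end{pmatrix}$.

Define $\omega=s(1+s)^{4/3}m^{-2/3}$ and $\eta=sm^{-7/10}=o(\omega)$, and put

$$\rho(\tau)=\begin{cases}b,&0<\tau\le1+s,\\ \tau+\gamma\tau/(\tau-1),&\tau>1+s.\end{cases}$$

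The function $\rho$ is nondecreasing and 1-Lipschitz, and $\rho(\tau)/\tau$ is nonincreasing. We use three known facts.

(W1) For fixed $J$, the vector $((w_j-b)/\omega)_{j\le J}$ converges in distribution to $(\xi_j)_{j\le J}$. Almost surely the $\xi_j$ are distinct and tend to $-\infty$. See [25], Theorem 1.4 and Section 3, where no condition is imposed on $m/n$.

(W2) With probability tending to one, $\|W-I\|\le Cs$, $\|E\|_F\le Cs$ and, for fixed $a$,

$$\max_{|A|\le a}\|P_A(W-I)P_A\|=O\big(\sqrt{(\log m)/n}\big)=o(s).$$

The last bound also holds for $\|E\|$. The Frobenius bound is the law of large numbers. The others follow from [9], Theorem II.13, and a union bound.

(W3) Let $\mathrm{MP}_\gamma$ be the Marchenko–Pastur law. The empirical distribution of the $(w_i-1)/s$ converges weakly, in probability, to the same limit as the image of $\mathrm{MP}_\gamma$ under $x\mapsto(x-1)/s$ [3, 20]. For $\theta>s$ and $z=\rho(1+\theta)$,

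$$z-b=\frac{(\theta-s)^2}\theta,\qquad\int\frac{d\mathrm{MP}_\gamma(x)}{z-x}=\frac1{\theta+\gamma},\qquad\int\frac{x\,d\mathrm{MP}_\gamma(x)}{z-x}=\frac1\theta.$$

3.1. *Diagonal perturbations.* The first lemma is a weak form of the isotropic estimates used in [6]. We give a direct proof because $n$ need not be bounded by a power of $m$.

LEMMA 3.1. *Let $z=b+O_P(\omega)$ be a function of the eigenvalues of $W$ such that $P(\min_i|z-w_i|\ge\eta)\to1$. Then, for fixed $a$,*

$$\max_{|A|\le a}\Big\|P_A(z-W)^{-1}P_A-\frac{P_A}{s+\gamma}\Big\|=o_P(1/s).$$

PROOF. The ordered nonzero eigenvalues have density proportional to

$$\prod_{i<j}(w_i-w_j)\prod_iw_i^{(|n-m|-1)/2}e^{-nw_i/2}.$$

Its derivative in $w_1$ integrates to zero over $(w_2,\infty)$. Including the zero eigenvalues when $m>n$, we obtain

$$\mathbb E\sum_{i=2}^m\frac1{w_1-w_i}=\frac n2-\frac{n-m-1}2\,\mathbb E\frac1{w_1}.$$

The variable $\sqrt{w_1}$ is an $n^{-1/2}$-Lipschitz function of $Y$. Gaussian concentration and (W1) therefore give $\mathbb E(w_1-b)^2=o(\gamma)$. Since $w_1\ge W_{11}$, the moment $\mathbb Ew_1^{-2}$ is bounded. Hence $\mathbb Ew_1^{-1}=b^{-1}+o(s)$, and

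$$Z=\frac sm\sum_{i\ge2}\frac1{w_1-w_i}\quad\text{satisfies}\quad\mathbb EZ=\frac1{1+s}+o(1).$$

For $\delta>0$, the number $\rho(1+(1+\delta)s)$ exceeds $w_1$ with probability tending to one. Substituting it for $w_1$ and using (W3), we get $Z\ge(1+\delta+s)^{-1}-o_P(1)$. As $Z\ge0$ and $\delta$ is arbitrary, it follows that $Z=(1+s)^{-1}+o_P(1)$.

For fixed $t$, there are $O_P(1)$ indices with $w_1-w_i\le t\omega$. By (W1), they contribute $o_P(1)$ to $Z$. They also contribute $o_P(1)$ to $(s/m)\sum_i|z-w_i|^{-1}$, because $s/(m\eta)\to0$. For the other indices, $(z-w_i)/(w_1-w_i)$ differs from one by at most $|z-w_1|/(t\omega)$. Letting $t\to\infty$, we find that the averages of $c_i=(z-w_i)^{-1}$ and of $|c_i|$ both equal $(s+\gamma)^{-1}+o_P(1/s)$. In particular, $\sum c_i^2\le Cm^{17/10}/\gamma$ with probability tending to one.

Given the eigenvalues, the eigenvectors are Haar distributed. For a fixed unit vector $u$, the form $u^t(z-W)^{-1}u$ thus has the law of $\sum c_i\zeta_i^2/\sum\zeta_i^2$, with independent standard normal $\zeta_i$. By Bernstein's inequality, $|\sum c_i(\zeta_i^2-1)|\le m^{9/10}/s$ and $|\sum(\zeta_i^2-1)|\le m^{9/10}$ outside an event of conditional probability $C\exp(-cm^{1/20})$. Polarization in a basis of $V_A$ and a union bound over $A$ complete the proof. □

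We measure perturbations against the matrix

$$H=w_1+\eta-W.$$

By (W2) and Lemma 3.1, with probability tending to one,

$$\eta\preceq H\preceq Cs\qquad\text{and}\qquad sP_A\preceq2H\quad\text{for all }|A|\le a.\tag{3.2}$$

LEMMA 3.2. (i) *We have $\pm E\preceq o_P(1)H$.*

(ii) *If (3.2) holds, then every diagonal matrix $\Delta$ satisfies*

$$\pm\Delta\preceq\frac2s\Big(\|\Delta\|+\frac{\operatorname{tr}|\Delta|}a\Big)H.$$

PROOF. (ii) Given $x$, let $A$ index its $a$ largest entries in absolute value. Then $|x^t\Delta x|\le(\|\Delta\|+a^{-1}\operatorname{tr}|\Delta|)\sum_{i\in A}x_i^2$, and the last sum is at most $x^tP_Ax$.

(i) The lengths and the directions of the rows of $Y$ are independent, so $E$ is independent of $R$. Let $\nu$ be the largest eigenvalue of $R$, and put $H_R=\nu+\eta-R$ and $\eta'=m^{1/4}\eta$. By (W2), $\|R-W\|=o_P(\eta')$. With probability tending to one, therefore,

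$$H_R\succeq m^{-1/4}(\nu+\eta'-R)\succeq m^{-1/4}H.$$

By (3.2), the vectors $y_i=H_R^{-1/2}e_i$ then satisfy $\max_i|y_i|^2\le2m^{1/4}/s$. This last event depends only on $R$.

Condition on a value of $R$ in this event. We have $H_R^{-1/2}EH_R^{-1/2}=\sum E_{ii}y_iy_i^t$, with independent centered coefficients. For independent random signs $\epsilon_i$ and symmetric matrices $B_i$, the matrix Khintchine inequality states that $\mathbb E\|\sum\epsilon_iB_i\|\le C(\log m)^{1/2}\|\sum B_i^2\|^{1/2}$ ([27], Chapter 4). Since $\sum y_iy_i^t\preceq\eta^{-1}$, symmetrization gives

$$\mathbb E\Big[\Big\|\sum E_{ii}y_iy_i^t\Big\|\ \Big|\ R\Big]\le C(\log m)^{1/2}\,\mathbb E\|E\|\,\Big(\frac{m^{1/4}}{s\eta}\Big)^{1/2}\le Cm^{-1/40}\log m.$$

Put $N=I+E$ and $E'=I-N^{-1}$. As $\|E'-E\|=o_P(\eta)$, we have $\pm E'\preceq\varepsilon H_R$ with $\varepsilon=o_P(1)$. For real $z$,

$$N^{-1/2}(z-W)N^{-1/2}=z-R-zE'.$$

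For $z=\nu-\eta$, the right side is negative on a top eigenvector of $R$. Hence $w_1>\nu-\eta$. For $z=\nu+\eta$, the right side is at least $H_R/2$, while $z-W\preceq H+\eta\preceq2H$. Thus $N^{1/2}H_RN^{1/2}\preceq4H$. Since $E=N^{1/2}E'N^{1/2}$, we conclude that $\pm E\preceq4\varepsilon H$. □

3.2. *Outlying eigenvalues.* The next lemma is the classical formula for spiked eigenvalues, proved by the block decomposition of [23]. We need it uniformly over spikes that may depend on the data and may be arbitrarily large. Put $W_A=I+P_A(W-I)P_A$.

LEMMA 3.3. *Fix $a$ and $j$. Let $|A|\le a$, and let $\Phi$ be positive definite and equal to the identity on $V_A^\perp$. Let $\lambda$ and $\tau$ be the $j$th largest eigenvalues of $\Phi W$ and $\Phi W_A$. Then, uniformly in $A$ and $\Phi$,*

$$\lambda=\rho(\tau)+o_P(s)\qquad\text{and}\qquad f(\lambda)=f(\rho(\tau))+o_P(\gamma).$$

PROOF. Partition matrices according to $V_A\oplus V_A^\perp$. Fix $\delta\in(0,1)$, and consider $z=\rho(1+\theta)$ with $\theta\ge(1+\delta)s$. Let $\nu_1\ge\nu_2\ge\cdots$ be the nonzero eigenvalues of the block $W_{22}$. The two blocks of rows of $Y$ are independent. A singular value decomposition of the second gives

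$$W_{12}(z-W_{22})^{-1}W_{21}=\frac1n\sum_i\frac{\nu_i}{z-\nu_i}\,\zeta_i\zeta_i^t,\tag{3.3}$$

where the $\zeta_i$ are independent standard normal vectors in $V_A$ that do not depend on $z$.

The functions $x\mapsto\theta(1+sx)/(z-1-sx)$ are bounded and Lipschitz, uniformly in $\theta$, on the range $-C\le x\le2+s+o(1)$. By interlacing and (W3), the weights $\nu_i/(z-\nu_i)$ therefore sum to $(1+o_P(1))m/\theta$, uniformly in $A$ and $\theta$. The weights are nonincreasing in $i$ and of order $1/\theta$ at most. By Bernstein's inequality, with probability tending to one, all partial sums of the $\zeta_i\zeta_i^t-I$ have norm at most $m^{2/3}$, for all $A$. Summation by parts shows that (3.3) lies between $(1\pm\varepsilon)(\gamma/\theta)W_{11}$, where $\varepsilon=o_P(1)$ uniformly.

Now $\lambda>z$ if and only if $\operatorname{pos}(W-z\Phi^{-1})\ge j$. Since $W_{22}-z$ is negative definite, this is equivalent to

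$$\operatorname{pos}\big(W_{11}+W_{12}(z-W_{22})^{-1}W_{21}-z\Phi_{11}^{-1}\big)\ge j.$$

Put $u(\theta)=\gamma(1+\theta)/\theta$, which is at most $(1+s)s$, and recall that $z=(1+\theta)(1+\gamma/\theta)$. We obtain

$$\tau>1+\theta+\varepsilon u(\theta)\ \Longrightarrow\ \lambda>\rho(1+\theta)\ \Longrightarrow\ \tau>1+\theta-\varepsilon u(\theta).\tag{3.4}$$

Suppose that $\tau-1\ge(1+2\delta)s$. Applying (3.4) with $\theta=\tau-1\pm2\varepsilon u(\tau-1)$ gives $|\lambda-\rho(\tau)|\le2\varepsilon u(\tau-1)$. Between $\lambda$ and $\rho(\tau)$ we have $0\le f'\le C(\tau-1)/\tau=C\gamma/u(\tau-1)$. Both assertions follow in this case.

Otherwise, (3.4) with $\theta=(1+3\delta)s$ gives $\lambda\le b+3\delta s$, and interlacing gives $\lambda\ge\nu_j\ge w_{j+q+a}=b-o_P(s)$. The two errors are then at most $C\delta s+o_P(s)$ and $C\delta\gamma+o_P(\gamma)$. Let $\delta\to0$. □

By a diagonal argument, there are events of probability tending to one on which (W2), (3.2) and Lemmas 3.2 and 3.3 hold for each fixed $a$ and $j$ and all large $m$, with deterministic $o(\cdot)$ terms. From now on we work on these events. In particular, we may fix an arbitrary sequence of outcomes in them and pass to subsequences.

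**4. Global maxima of the likelihood function.**

4.1. *The profile likelihood.* For $\Psi=\operatorname{diag}(\psi_i)$ positive definite, let $\lambda_1(\Psi)\ge\lambda_2(\Psi)\ge\cdots$ be the eigenvalues of $\Psi^{-1/2}S\Psi^{-1/2}$, with orthonormal eigenvectors $u_j$. It is classical [17, 18] that, for given $\Psi$, the likelihood with $k$ factors is maximized exactly at the matrices $\Psi+L$ of the form

$$L=\Psi^{1/2}\sum_{j\le k}(\lambda_j(\Psi)-1)_+\,u_ju_j^t\,\Psi^{1/2}.$$

Put $f_+(x)=f(\max(x,1))$. Then $G_k(\Psi):=\frac2n\{\mathcal L_n(\Psi+L)-\mathcal L_n(\Sigma)\}$ is given by

$$G_k(\Psi)=\log\det(\Psi^{-1}\Sigma)-\operatorname{tr}(\Psi^{-1}S)+\operatorname{tr}W+\sum_{j\le k}f_+(\lambda_j(\Psi)).\tag{4.1}$$

With $G_k^*=\sup_\Psi G_k(\Psi)$, we have $\Lambda_\ell=n(G^*_{\ell+1}-G^*_\ell)$.

Note that $S-L\succeq0$, and put $\psi_i^+=S_{ii}-L_{ii}$. For every diagonal positive definite $\Psi'$,

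$$G_k(\Psi')\ge G_k(\Psi)+\sum_i\Big\{\log\frac{\psi_i}{\psi_i'}-\Big(\frac1{\psi_i'}-\frac1{\psi_i}\Big)\psi_i^+\Big\}.\tag{4.2}$$

This is the convexity inequality behind the algorithm in [18]. Indeed, the last sum in (4.1) is the maximum of $\operatorname{tr}(BS^{1/2}\Psi^{-1}S^{1/2})+\log\det(I-B)$ over matrices $0\preceq B\prec I$ of rank at most $k$. It is attained at a matrix with $S^{1/2}BS^{1/2}=L$, and using this $B$ at $\Psi'$ gives (4.2).

Since $G_k^*$ need not be attained, we first consider *constrained maximizers*. These maximize $G_k$ subject to $\Psi\succeq\epsilon$, where $\epsilon\in(0,1/2]$ may depend on $m$ and the data in any way. They exist because $\mathcal L_n$ tends to $-\infty$ along unbounded sequences of matrices bounded below by $\epsilon$. By (4.2), they satisfy

$$\psi_i=\max(\psi_i^+,\epsilon).\tag{4.3}$$

LEMMA 4.1. *Suppose that $G_k(\Psi)\ge-C_0\gamma$. Suppose also that $\Psi$ is a constrained maximizer or has at most $C_0$ diagonal entries different from one. Put $K=(\Psi+L)^{-1}$ and $M=\Sigma^{1/2}K\Sigma^{1/2}$. Then $\|M-I\|_F\le Cs$, and there is a set $A_0$ with $|A_0|\le C$ such that*

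$$\max_{i\notin A_0}|\psi_i^{-1}-1|\le\min(s,1/2),\qquad\sum_{i\notin A_0}|\psi_i^+-W_{ii}|\le Cs.\tag{4.4}$$

*The constant $C$ depends only on $C_0$, $k$, $q$ and $\bar\gamma$.*

PROOF. We first show that $A=\{i\mid\psi_i<1/2\}$ has bounded size. Only constrained maximizers need consideration. The positive semidefinite matrix $S-L$ differs from $W$ by a matrix of rank at most $k+2q$. Interlacing for the $A\times A$ submatrices and (4.3) give

$$|A|/2\ge\sum_{i\in A}\psi_i^+\ge\sum_{i\in A}W_{ii}-(k+2q)\|W\|.$$

Hence $|A|\le C$.

Let $t_j$ and $y_j$ be the eigenvalues and orthonormal eigenvectors of $M$. Then

$$-G_k(\Psi)=\sum_j\{f(t_j)+(t_j-1)(y_j^tWy_j-1)\}.\tag{4.5}$$

For $x\perp V_A$ we have $x^tMx=x^tKx\le x^t\Psi^{-1}x\le2|x|^2$. Thus at most $\dim V_A$ eigenvalues exceed 2. Taking $x=(I-P_A)y_j$ also shows that $|(I-P_A)y_j|^2\le2/t_j$. By (W2), there is a constant $t_0>2$ such that, whenever $t_j>t_0$, we have $y_j^tWy_j\ge1/2$ and the $j$th term in (4.5) is at least $t_j/4$.

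Obtain $M'$ from $M$ by replacing the eigenvalues above $t_0$ by one, and put $v=\|M'-I\|_F$. The rank $p_0$ of $M'-\Psi^{-1}$ is bounded. Let $A_1$ index the $p_0$ largest values of $|\psi_i^{-1}-1|$. Obtain $D$ from $\Psi^{-1}$ by replacing the diagonal entries in $A_1$ by one. Weyl's inequalities for singular values give $\|D-I\|_F\le v$. The matrix $M'-D$ has rank at most $2p_0$ and Frobenius norm at most $2v$. Therefore

$$|\operatorname{tr}((W-I)(M'-I))|\le\|E\|_F\,v+2\sqrt{2p_0}\,\|W-I\|\,v\le Csv.$$

Since $f(t)\ge c(t-1)^2$ on $(0,t_0]$, equation (4.5) yields

$$C_0s^2\ge-G_k(\Psi)\ge\frac14\sum_{t_j>t_0}t_j+cv^2-Csv.\tag{4.6}$$

It follows that $v\le Cs$ and $\|M-I\|_F\le Cs$. Let $A_0$ consist of $A_1$ and the indices with $|\psi_i^{-1}-1|>\min(s,1/2)$. It has bounded size because $\|D-I\|_F\le Cs$.

The form of $L$ shows that

$$\Psi^{-1}(\Psi+L-S)\Psi^{-1}=K-KSK=\Sigma^{-1/2}(M-MWM)\Sigma^{-1/2}.$$

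This matrix and $D-DWD$ both have operator norm at most $Cs$. Their difference has bounded rank, because $M-D$ and $\Sigma^{-1/2}-I$ do. Its nuclear norm is therefore at most $Cs$, and so is the sum of the absolute values of its diagonal entries. For $i\notin A_0$, the $i$th diagonal entry is $\psi_i^{-2}(W_{ii}-\psi_i^+)$, and $\psi_i\le2$. This proves (4.4). □

For $k\ge q$, constrained maximizers have $G_k\ge0$. Hence (4.6) also shows that every $G_k^*$ is finite.

4.2. *Reduction to finitely many variances.* Call a sequence of diagonal matrices *sparse* if the number of diagonal entries different from one is bounded. By (4.4), a maximizer is close to a sparse matrix. We now evaluate $G_k$ at such matrices.

Put $g(\tau)=f(\rho(\tau))-f(b)$ and $p(\tau)=f(\tau)-g(\tau)$. Direct calculation gives $f(b)=\gamma+2f(1+s)$ and

$$p(\tau)=\begin{cases}f(\tau),&\tau\le1+s,\\ 2f(1+s)-f(1+\gamma/(\tau-1)),&\tau>1+s.\end{cases}\tag{4.7}$$

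Thus $p$ is decreasing on $(0,1]$ and increasing on $[1,\infty)$. If $x_m\to x$ in $[-\infty,\infty]$, then $p(e^{sx_m})/\gamma$ and $g(e^{sx_m})/\gamma$ have limits $\bar p(x)$ and $\bar g(x)$. Both are continuous functions into $[0,\infty]$. The function $\bar p$ vanishes only at $0$ and is infinite only at $-\infty$. The function $\bar g$ is nondecreasing, vanishes on $[-\infty,0]$ and is infinite only at $+\infty$.

Consider a sequence of matrices with positive eigenvalues, boundedly many of which differ from one. Along a subsequence, the logarithms of these eigenvalues, divided by $s$, converge in $[-\infty,\infty]$. We call the multiset $\mathcal X=\{x_1\ge x_2\ge\cdots\}$ of nonzero limits the *limit spectrum*. Its *cost* is

$$\mathcal C_k(\mathcal X)=\sum_j\bar p(x_j)+\sum_{j>k}\bar g(x_j).$$

For a union of multisets, monotonicity of $\bar g$ gives

$$\mathcal C_k(\mathcal X\cup\mathcal Y)\ge\mathcal C_k(\mathcal Y)+\sum_{x\in\mathcal X}\bar p(x).\tag{4.8}$$

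Finally, put $Q=\sum_if(W_{ii})$, which is $O(\gamma)$ by (W2).

LEMMA 4.2. (i) *If $\Psi$ is sparse and $\Psi^{-1}\Sigma$ has limit spectrum $\mathcal X$, then $\{G_k(\Psi)-kf(b)\}/\gamma\to-\mathcal C_k(\mathcal X)$.*

(ii) *If in addition $\mathcal C_k(\mathcal X)<\infty$, then $G_k(\Psi')\ge G_k(\Psi)+Q-o(\gamma)$ for some $\Psi'$ with $\psi_i'\in\{\psi_i,W_{ii}\}$.*

(iii) *Let $\hat\Psi$ be a constrained maximizer with $G_k(\hat\Psi)\ge-C_0\gamma$, and let $\delta\in(0,1)$. There is a sparse $\Psi$ such that, for large $m$,*

$$\|\Psi-\hat\Psi\|\le2\delta s\qquad\text{and}\qquad G_k(\hat\Psi)\le G_k(\Psi)+Q+C\delta\gamma.$$

PROOF. (i) Let $A=\{i\mid\psi_i\ne1\}$ and $\Phi=\Sigma^{1/2}\Psi^{-1}\Sigma^{1/2}$. The $\lambda_j(\Psi)$ are the eigenvalues of $\Phi W$. Let $\tau_1\ge\tau_2\ge\cdots$ be those of $\Phi W_A$. The first three terms of (4.1) sum to

$$\log\det\Phi-\operatorname{tr}(W_A(\Phi-I))=-\sum_jf(\tau_j)+\operatorname{tr}f(W_A),$$

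and $\operatorname{tr}f(W_A)=o(\gamma)$. By Lemma 3.3,

$$G_k(\Psi)=kf(b)-\sum_jp(\tau_j)-\sum_{j>k}g(\tau_j)+o(\gamma).$$

Since $\|W_A-I\|=o(s)$, the matrices $\Phi W_A$ and $\Phi$ have the same limit spectrum.

(ii) Lemma 4.1 applies. Put $\psi_i'=W_{ii}$ for $i\notin A\cup A_0$, and $\psi_i'=\psi_i$ otherwise. The sum in (4.2) equals

$$\sum_{i\notin A\cup A_0}\{f(W_{ii})+(1-W_{ii}^{-1})(\psi_i^+-W_{ii})\}.$$

This is $Q+o(\gamma)$, by (4.4) and $\|E\|=o(s)$.

(iii) Apply Lemma 4.1 to $\hat\Psi$. Outside $A_0$ we have $\hat\psi_i\ge2/3$, so $\hat\psi_i=\hat\psi_i^+$ by (4.3). The set $A=A_0\cup\{i\mid|\hat\psi_i-W_{ii}|>\delta s\}$ therefore has at most $C/\delta$ elements. Outside $A$ we have $|\hat\psi_i-1|\le2\delta s$. Put $\psi_i=\hat\psi_i$ on $A$ and $\psi_i=1$ elsewhere. By (4.2), the mean value theorem and (4.4),

$$G_k(\hat\Psi)-G_k(\Psi)\le\sum_{i\notin A}f(\hat\psi_i)\le Q+3\delta s\sum_{i\notin A}|\hat\psi_i-W_{ii}|\le Q+C\delta\gamma.\qquad\square$$

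4.3. *Delocalized loadings.* So far the loadings have been arbitrary. We now assume that $\kappa=\kappa(I,\Gamma)\to0$, and we use the inequality

$$\Gamma^te_ie_i^t\Gamma\preceq\kappa\,\Gamma^t\Gamma.\tag{4.9}$$

Let $\mathcal Y$ be the limit spectrum of $\Sigma$. Then $\mathcal C_k(\mathcal Y)<\infty$ if and only if $\theta_{k+1}=O(s)$.

LEMMA 4.3. *If $\Sigma$ is delocalized, $\Psi$ is sparse and $\Psi^{-1}$ has limit spectrum $\mathcal X$, then $\Psi^{-1}\Sigma$ has limit spectrum $\mathcal X\cup\mathcal Y$.*

PROOF. Take a real $x\notin\mathcal X\cup\mathcal Y\cup\{0\}$, and put $t=e^{sx}$ and $N=t\Psi-I$. By (3.1), the number of eigenvalues of $\Psi^{-1}\Sigma$ above $t$ is

$$\operatorname{pos}(\Gamma\Gamma^t-N)=\#\{i\mid\psi_i^{-1}>t\}+\operatorname{pos}(\Gamma^tN^{-1}\Gamma-I).$$

The diagonal entries of $N/s$ are bounded away from zero. Hence $(t-1)N^{-1}$ is sparse and bounded. By (4.9), the matrix $(t-1)\Gamma^tN^{-1}\Gamma$ lies between $(1\pm o(1))\Gamma^t\Gamma$. For large $m$, the last term in the display thus equals $\#\{j\ge1\mid1+\theta_j>t\}$ if $x>0$, and zero if $x<0$. These counts determine the limit spectrum. □

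PROPOSITION 4.4. *Let $\Sigma$ be delocalized. Then*

$$\{G_k^*-Q-kf(b)\}/\gamma\longrightarrow-\mathcal C_k(\mathcal Y).\tag{4.10}$$

*If $\theta_{k+1}=O(s)$, then the likelihood attains its maximum on $F_{m,k}$ for large $m$. Uniformly over all maximizers $(\hat\Psi,\hat\Gamma)$,*

$$\hat\Psi=I+E+\Delta,\qquad\|\Delta\|=o(s),\qquad\operatorname{tr}|\Delta|=O(s),\tag{4.11}$$

*and $\kappa(\hat\Psi,\hat\Gamma)\to0$.*

PROOF. Let $\hat\Psi$ be any sequence of constrained maximizers, and put $Z_m=\{G_k(\hat\Psi)-Q-kf(b)\}/\gamma$. Lemma 4.2(i) and (ii), applied to $\Psi=I$, give $\liminf Z_m\ge-\mathcal C_k(\mathcal Y)$.

Consider a subsequence on which $Z_m$ is bounded below. Take $\Psi$ from Lemma 4.2(iii), and pass to a further subsequence on which $\Psi^{-1}$ has a limit spectrum $\mathcal X$. Lemmas 4.2(i) and 4.3, together with (4.8), give

$$\limsup Z_m\le-\mathcal C_k(\mathcal Y)-\sum_{x\in\mathcal X}\bar p(x)+C\delta.$$

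As $\delta$ is arbitrary, $Z_m\to-\mathcal C_k(\mathcal Y)$. The constraint levels $\epsilon$ were also arbitrary, so (4.10) follows.

Now let $\mathcal C_k(\mathcal Y)<\infty$. The two bounds on $Z_m$ imply that $\sum_{x\in\mathcal X}\bar p(x)\le C\delta$. Since $\bar p$ vanishes only at zero and $\|\Psi-\hat\Psi\|\le2\delta s$, letting $\delta\to0$ gives $\|\hat\Psi-I\|=o(s)$. This holds for every choice of constraint levels and maximizers, and hence uniformly.

For large $m$, all constrained maximizers therefore satisfy $\hat\Psi\succeq1/2$. The constrained maximum does not depend on $\epsilon$, and so it is the global maximum. Conversely, every global maximizer is a constrained one for small $\epsilon$. Now (4.11) follows from (4.3) and (4.4).

It remains to bound the leverage. Let $U=(u_1,\dots,u_k)$ contain the eigenvectors of $\hat S=\hat\Psi^{-1/2}S\hat\Psi^{-1/2}$. For any index $i=i(m)$, put $D=I+(s/2)e_ie_i^t$. The $\lambda_j(D^{-1}\hat\Psi)$ are the eigenvalues of $\hat S^{1/2}D\hat S^{1/2}$. Compressing this matrix to the span of $U$ gives

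$$\prod_{j\le k}\lambda_j(D^{-1}\hat\Psi)\ge\Big(1+\frac s2|U^te_i|^2\Big)\prod_{j\le k}\lambda_j(\hat\Psi).\tag{4.12}$$

Let $t_1\ge t_2\ge\cdots$ be the eigenvalues of $D\Sigma$. By Lemma 3.3, (W2) and $\|\hat\Psi-I\|=o(s)$,

$$\log\lambda_j(\hat\Psi)=\log\rho(1+\theta_j)+o(s),\qquad\log\lambda_j(D^{-1}\hat\Psi)=\log\rho(t_j)+o(s).$$

If $t_j\le1+s$, then $\rho(t_j)=b\le\rho(1+\theta_j)$. If $t=t_j>1+s$, then $N=tD^{-1}-I$ is positive definite, and the $j$th eigenvalue of $\Gamma^tN^{-1}\Gamma$ is at least one. Moreover,

$$N^{-1}\preceq\frac1{t-1}+\frac{ts}{(t-1)^2}\,e_ie_i^t.$$

By (4.9), we obtain $1+\theta_j\ge t(1-\kappa s)$. In both cases, $\log\rho(t_j)\le\log\rho(1+\theta_j)+o(s)$. Now (4.12) gives $|U^te_i|\to0$. □

**5. Proofs for the likelihood ratio tests.** If $\tilde\Psi$ maximizes $G_\ell$ and $\hat\Psi$ maximizes $G_{\ell+1}$, then (4.1) gives

$$nf_+(\lambda_{\ell+1}(\tilde\Psi))\le\Lambda_\ell\le nf_+(\lambda_{\ell+1}(\hat\Psi)).\tag{5.1}$$

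Each inequality needs only the maximizer that appears in it. Since $nf'(b)\omega=\sigma$ and $n\omega^2\to0$, we also have

$$nf_+(b+\omega x)=\mu+\sigma x+o(1),\tag{5.2}$$

uniformly for bounded $x$.

5.1. *The Tracy–Widom limit.* We need two comparisons with the eigenvalues of $W$. For $\Psi=I$, the second is the eigenvalue sticking studied in [6].

LEMMA 5.1. *If $\theta_{\ell+1}=0$ and $\Psi-I\succeq-H/(2b)$, then $\lambda_{\ell+1}(\Psi)\le w_1+\eta$ for large $m$.*

PROOF. Put $z=w_1+\eta\le2b$. For $x$ orthogonal to the columns of $\Gamma$, we have $x^tSx=x^tWx$. Hence $x^t(z\Psi-S)x=x^tHx+zx^t(\Psi-I)x\ge0$. These $x$ form a space of codimension at most $\ell$. □

LEMMA 5.2. *Assume (2.1), and let $\Psi$ be a possibly random diagonal positive definite matrix with $\pm(\Psi-I)\preceq o_P(1)H$. Then $\lambda_{r+j}(\Psi)=w_j+o_P(\omega)$ for every fixed $j\ge1$.*

PROOF. For any $x$, we have $\Sigma^{-1/2}x=x-y$ with $|y|\le|P_\varnothing x|$. By (3.2), it follows that $\Sigma^{-1/2}H\Sigma^{-1/2}\preceq CH$. Write $\Sigma^{-1}=I-UU^t$, where the columns of $U$ are orthogonal, lie in $V_\varnothing$ and have squared lengths $\theta_i/(1+\theta_i)$.

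Fix $\delta>0$ such that almost surely no difference $\xi_i-\xi_j$ equals $\pm\delta$. This excludes only countably many values. Let $z=w_j\pm\delta\omega$. The number of eigenvalues $\lambda_i(\Psi)$ above $z$ is $\operatorname{pos}(W-z\Sigma^{-1/2}\Psi\Sigma^{-1/2})$. There is a deterministic sequence $\varepsilon_m\to0$ such that, with probability tending to one, this matrix lies between the two matrices

$$W-z+zUU^t+\varepsilon H=zUU^t-(1-\varepsilon)(z'-W),\qquad\varepsilon=\pm\varepsilon_m.$$

Here

$$z'=z+\frac{\varepsilon(z-w_1-\eta)}{1-\varepsilon}=z+o_P(\omega)$$

is a function of the eigenvalues of $W$. By (3.1), each of the two matrices has

$$\#\{i\mid w_i>z'\}+\operatorname{pos}\Big(\frac z{1-\varepsilon}\,U^t(z'-W)^{-1}U-I\Big)\tag{5.3}$$

positive eigenvalues.

By the choice of $\delta$, Lemma 3.1 applies to $z'$. It shows that the eigenvalues of $z(1-\varepsilon)^{-1}U^t(z'-W)^{-1}U$ are

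$$(1+o_P(1))\,\frac{1+s}s\cdot\frac{\theta_i}{1+\theta_i}.$$

By (2.1), exactly $r$ of them exceed one, with probability tending to one. Thus (5.3) is at most $r+j-1$ for $z=w_j+\delta\omega$, and at least $r+j$ for $z=w_j-\delta\omega$. Hence $P(|\lambda_{r+j}(\Psi)-w_j|\le\delta\omega)\to1$. □

PROOF OF THEOREM 2.1. Whenever $\theta_{k+1}=O(s)$, the maximizers of $G_k$ exist and satisfy (4.11). Lemma 3.2, with $a$ arbitrarily large, then gives $\pm(\hat\Psi-I)\preceq o(1)H$.

Under (2.1), this applies to every fixed $k\ge r$. By Lemma 5.2, (5.1) and (5.2),

$$\frac{\Lambda_{r+j-1}-\mu}\sigma=\frac{w_j-b}\omega+o_P(1).$$

Part (i) follows from (W1). For part (ii), take $k=\ell+1$. Lemma 5.1 and (5.1) give $\Lambda_\ell\le nf_+(w_1+\eta)$, and we conclude by (5.2) and (W1). □

5.2. *Uniform validity.* We now allow arbitrary true loadings. The estimated variances may then be inconsistent. However, Lemma 5.1 needs only a lower bound on them, and a small fitted leverage supplies one.

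PROOF OF THEOREM 2.3. (i) Take any sequence $\Sigma\in F_{m,\ell}$, and let $q=\ell$ and $k=\ell+1$. Suppose that $(\Psi,\hat\Gamma)$ maximizes the likelihood with $k$ factors and has leverage at most $\kappa_*$. Since $G_k(\Psi)\ge0$, Lemma 4.1 applies with constants that depend only on $\ell$ and $\bar\gamma$.

Put $\hat\Sigma=\Psi+L$ and $B=\Psi^{-1/2}(S-\hat\Sigma)\Psi^{-1/2}$. By (4.3) with small $\epsilon$, the diagonal of $B$ vanishes. The eigenvalues of $B$ are those of $KS-I$, which is similar to $MW-I$. Hence $\|B\|\le Cs$.

Fix an index $i$. Let the columns of $U$ be an orthonormal basis of the column space of $\Psi^{-1/2}\hat\Gamma$. Obtain $U_0$ from $U$ by setting the rows in $A_0\cup\{i\}$ to zero. If $\kappa_0$ is small, then $U_0^tU_0\succeq1/2$. The vector

$$y=-U_0(U_0^tU_0)^{-1}U^te_i$$

vanishes on $A_0\cup\{i\}$, and it satisfies $|y|^2\le2\kappa_*$ and $U^t(e_i+y)=0$. For $x=\Psi^{-1/2}(e_i+y)$ we therefore have $x^t\hat\Sigma x=1+|y|^2$. Since $B_{ii}=0$,

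$$x^tSx=1+|y|^2+(e_i+y)^tB(e_i+y)\le1+|y|^2+Cs\sqrt{\kappa_*}.\tag{5.4}$$

Next put $v=\Sigma^{1/2}x$. Then $|v|^2\le\|M\|\,x^t\hat\Sigma x\le C$. The vector $v$ is the sum of an element of $V_{\{i\}}$ and of $\Psi^{-1/2}y$, which has length at most $C\sqrt{\kappa_*}$. By (W2),

$$x^tSx=v^tWv\ge|v|^2-Cs\sqrt{\kappa_*}-o(s).\tag{5.5}$$

By (4.4), we have $|v|^2\ge|x|^2\ge\psi_i^{-1}+(1-s)|y|^2$. Comparing (5.4) and (5.5), we obtain

$$\psi_i^{-1}\le1+Cs\sqrt{\kappa_*}+o(s),\qquad\text{uniformly in }i.$$

Let $\Delta=\operatorname{diag}((W_{ii}-\psi_i)_+)$. The last bound gives $\|\Delta\|\le Cs\sqrt{\kappa_*}+o(s)$. Together with (4.4), it gives $\operatorname{tr}\Delta\le Cs$. By Lemma 3.2,

$$\Psi-I\succeq E-\Delta\succeq-\{C\sqrt{\kappa_*}+C/a+o(1)\}H.$$

For small $\kappa_0$ and large $a$, the factor in braces is eventually below $1/(2b)$. By Lemma 5.1 and (5.1), rejection then implies

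$$nf_+(w_1+\eta)>\mu+\sigma x_\alpha.\tag{5.6}$$

The probability of (5.6) tends to $\alpha$. As the sequence $\Sigma$ was arbitrary, the upper limit of the size is at most $\alpha$. For a delocalized null sequence with $\theta_\ell/s\to\infty$, the rejection probability tends to $\alpha$ by Theorem 2.1(i) and Proposition 4.4.

(ii) By Proposition 4.4, the maximizers with $\ell+1$ factors exist and their leverage tends to zero. By (4.10),

$$\frac{\Lambda_\ell-\mu}m\longrightarrow\mathcal C_\ell(\mathcal Y)-\mathcal C_{\ell+1}(\mathcal Y)=\lim\frac{g(1+\theta_{\ell+1})}\gamma.$$

The limit lies in $(0,\infty]$, because $g(1+\theta)\ge f'(b)(\theta-s)^2/\theta$ for $\theta>s$. Since $\sigma=o(m)$, the test rejects with probability tending to one. □

PROOF OF COROLLARY 2.4. Let $\Sigma\in F_{m,\ell}$. Outside an event of vanishing probability, a rejection for any $k>\ell$ implies the single event (5.6). This proves the first claim.

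Under (2.1) with $r\ge1$, the test of $r-1$ against $r$ factors rejects with probability tending to one, by Theorem 2.3(ii). For any $r<J$, Theorem 2.1(i) and Proposition 4.4 show that the probability of a rejection for some $k>r$ tends to $P(\xi_1>x_\alpha)=\alpha$. □

5.3. *Saturated alternative.*

PROOF OF THEOREM 2.6. We have $T_\ell=n\{\operatorname{tr}f(W)-G_\ell^*\}$ and $\operatorname{tr}f(W)-Q=-\log\det R$. By (4.10),

$$G_\ell^*=Q+\sum_{j=1}^\ell\{f(b)-p(1+\theta_j)\}+o_P(\gamma).$$

By (4.7), each term in braces equals $\gamma+h(\theta_j)$. □

PROOF OF COROLLARY 2.7. The variable $T=-n\log\det R$ has the null distribution of $T_0$. Theorem 1 of [15] states that the Kolmogorov distance between $T$ and $\chi^2_{d_0}$ tends to zero if and only if $m=o(n^{1/2})$, and that with Bartlett's factor the condition is $m=o(n^{2/3})$.

The laws $\chi^2_{d_0}-\ell m$ and $\chi^2_{d_\ell}$ are asymptotically normal, with standard deviations asymptotic to $m$ and with means that differ by $O(1)$. Convergence to either law in Kolmogorov distance is therefore equivalent, and it is unaffected by errors of order $o_P(m)$.

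If $\theta_\ell/s\to\infty$, then Theorem 2.6 gives $T_\ell=T-\ell m+o_P(m)$. The same relation holds between the two Bartlett corrected statistics, since $T\le n\operatorname{tr}f(W)=O_P(m^2)$ and $m/n\to0$. This proves (i). Part (ii) follows by evaluating $\lim h(\theta_j)/\gamma$ with $f(1+x)\sim x^2/2$. □

**6. Localized loadings.** Theorem 5.1 in [11] shows that a factor loading on only two variables produces a singularity of the one-factor model. We combine many such factors and tie them together through one further variable.

PROOF OF PROPOSITION 2.5. Label the first $2\ell+1$ coordinates by $0$ and by the pairs $j1,j2$ for $1\le j\le\ell$. For constants $\ell$ and $t$ chosen below, put

$$a_j=\sqrt{10}\,(3e_{j1}+e_{j2})+\frac t{\sqrt{10}}\,e_0,\qquad\Sigma=I+s\sum_{j=1}^\ell a_ja_j^t\in F_{m,\ell}.$$

Let $N_0$ be the leading block of $\sum a_ja_j^t$ of order $2\ell+1$. Let $\mathcal M$ be the set of symmetric matrices that agree with $N_0$ off the diagonal. Its members have the form

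$$N=\begin{pmatrix}N_{00}&tw^t\\ tw&B_1\oplus\cdots\oplus B_\ell\end{pmatrix},\qquad w=\sum_j(3e_{j1}+e_{j2}),$$

where each $2\times2$ block $B_j$ has off-diagonal entry 30.

Since $s\to0$, the function $\varphi=2\bar p$ equals $x^2$ for $x\le1$ and $2-x^{-2}$ for $x>1$. If $N$ has eigenvalues $x_1\ge x_2\ge\cdots$, then twice their cost is

$$D_k(N)=\sum_{j\le k}\varphi(x_j)+\sum_{j>k}x_j^2.$$

Let $\Psi$ be sparse, and suppose that $-s^{-1}\log\psi_i\to z_i\in[-\infty,\infty]$ on the first $2\ell+1$ coordinates. On these coordinates, $s^{-1}(\Sigma-e^{sx}\Psi)$ converges entrywise to $N_0+\operatorname{diag}(z_i)-x$. Counting positive eigenvalues shows that the limit spectrum of this block of $\Psi^{-1}\Sigma$ is the nonzero spectrum of $N_0+\operatorname{diag}(z_i)$. If some $z_i$ are infinite, this spectrum is understood as a limit of spectra in $\mathcal M$. By (4.8), the other coordinates can only increase the cost. Applying Lemma 4.2(i) and (iii) for $k=\ell$, and Lemma 4.2(i) and (ii) for $k=\ell+1$, we obtain

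$$\liminf\frac{\Lambda_\ell-\mu}m\ge\frac12\Big(\inf_{\mathcal M}D_\ell-\inf_{\mathcal M}D_{\ell+1}\Big).\tag{6.1}$$

We show that the difference in parentheses is at least one.

The eigenvalues of a block $B$ differ by at least 60, with equality exactly when its diagonal entries agree. Let $c_0$ be the infimum of $\operatorname{tr}\varphi(B)$ over all such blocks. Then $c_0\le\varphi(60)<2$, whereas the lower limit of $\operatorname{tr}\varphi(B)$ as $\|B\|\to\infty$ is at least 2. The infimum is therefore attained. Since $\varphi$ is strictly increasing on $[0,\infty)$, every minimizer has equal diagonal entries. Its lower eigenvector $(1,-1)/\sqrt2$ has squared cosine $1/5$ with $(3,1)$.

Call a block *good* if $\operatorname{tr}\varphi(B)\le c_0+\varepsilon_0$. By compactness, we can fix $\varepsilon_0>0$ such that good blocks have uniformly bounded entries and squared cosine at least $1/6$. Take $\ell\ge10/\varepsilon_0$.

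Choosing minimizing blocks and letting $N_{00}\to\infty$ gives $\inf D_{\ell+1}\le2+\ell c_0$. Suppose that $D_\ell(N)\le3+\ell c_0$ for some $N\in\mathcal M$. The function $\varphi$ is nonnegative and monotone on each half-line, with $\varphi(0)=0$. Hence interlacing gives

$$\ell c_0\le\sum_j\operatorname{tr}\varphi(B_j)\le\operatorname{tr}\varphi(N)\le3+\ell c_0-\{x_{\ell+1}^2-\varphi(x_{\ell+1})\}.$$

It follows that $x_{\ell+1}\le\sqrt5$, that $B_j\succeq-\sqrt5$ for all $j$, and that at least $7\ell/10$ blocks are good. Also $N\succeq-\sqrt{3+2\ell}$. Evaluating $N$ on $e_0-e_{j2}$ for a good block shows that $N_{00}>3$, provided that $t$ is large enough in terms of $\ell$.

Let $P_+$ and $P_-$ project onto the spans of the upper and the lower eigenvectors of the blocks. Then $|P_-w|^2\ge|w|^2/10$ and $\bigoplus B_j\succeq60P_+-\sqrt5$. For $u$ in the range of $P_+$, the vector

$$y=u-\frac{u^tw}{|P_-w|^2}\,P_-w$$

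is orthogonal to $w$ and satisfies $|y|^2\le10|u|^2$. Thus $y^tNy\ge(6-\sqrt5)|y|^2$ and $e_0^tNy=0$. These vectors and $e_0$ span a space of dimension $\ell+1$ on which $N$ exceeds 3. This contradicts $x_{\ell+1}\le\sqrt5$. The right side of (6.1) is therefore at least $1/2$. □

**7. Conclusion.** For fixed $m$, the calibration of (1.1) depends on tangent cones that are not known in general. We have shown that it becomes simple when $m$ is large. With delocalized loadings, a superfluous factor fits the top eigenvector of the noise, and estimating $m$ variances has no effect on the Tracy–Widom scale. Localized loadings can invalidate this approximation, but a check on the fitted leverage controls the size over all of $F_{m,\ell}$.

The two likelihood ratio tests behave differently near the singular locus. By Corollary 2.7, the $\chi^2$-approximation for $T_\ell$ needs strengths of larger order than $\sqrt{m/n}$. The limit of $\Lambda_\ell$ is pivotal as soon as the strengths exceed $\sqrt{m/n}$ by a constant factor.

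We have not computed a numerical value for $\kappa_0$. Any sequence $\kappa_*\to0$ preserves the upper bound on the size, but the largest admissible constant would be of practical interest. Our proofs use normality and concern global maximizers. They do not cover $m/n\to\infty$ or a growing number of factors. For strengths asymptotic to $\sqrt{m/n}$, they give the stochastic bound of Theorem 2.1(ii) but not the limiting distribution of $\Lambda_\ell$.

## REFERENCES

[1] ANDERSON, T. W. and RUBIN, H. (1956). Statistical inference in factor analysis. *Proc. Third Berkeley Symp. Math. Statist. Probab.* **5** 111–150.

[2] BAI, J. and LI, K. (2012). Statistical analysis of factor models of high dimension. *Ann. Statist.* **40** 436–465.

[3] BAI, Z. D. and YIN, Y. Q. (1988). Convergence to the semicircle law. *Ann. Probab.* **16** 863–875.

[4] BAIK, J., BEN AROUS, G. and PÉCHÉ, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* **33** 1643–1697.

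[5] BAO, Z., PAN, G. and ZHOU, W. (2012). Tracy–Widom law for the extreme eigenvalues of sample correlation matrices. *Electron. J. Probab.* **17** no. 88.

[6] BLOEMENDAL, A., KNOWLES, A., YAU, H.-T. and YIN, J. (2016). On the principal components of sample covariance matrices. *Probab. Theory Related Fields* **164** 459–552.

[7] CAI, T. T., HAN, X. and PAN, G. (2020). Limiting laws for divergent spiked eigenvalues and largest nonspiked eigenvalue of sample covariance matrices. *Ann. Statist.* **48** 1255–1280.

[8] CONCORDET, D. (2026). Nonstandard likelihood-ratio limits under semidefinite rank constraints. arXiv:2607.13761.

[9] DAVIDSON, K. R. and SZAREK, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **1** 317–366. North-Holland, Amsterdam.

[10] DING, X. and YANG, F. (2022). Tracy–Widom distribution for heterogeneous Gram matrices with applications in signal detection. *IEEE Trans. Inform. Theory* **68** 6682–6715.

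[11] DRTON, M. (2009). Likelihood ratio tests and singularities. *Ann. Statist.* **37** 979–1012.

[12] DRTON, M. and WILLIAMS, B. (2011). Quantifying the failure of bootstrap likelihood ratio tests. *Biometrika* **98** 919–934.

[13] FAN, J., GUO, J. and ZHENG, S. (2022). Estimating number of factors by adjusted eigenvalues thresholding. *J. Amer. Statist. Assoc.* **117** 852–861.

[14] HAYASHI, K., BENTLER, P. M. and YUAN, K.-H. (2007). On the likelihood ratio test for the number of factors in exploratory factor analysis. *Struct. Equ. Model.* **14** 505–526.

[15] HE, Y., WANG, Z. and XU, G. (2021). A note on the likelihood ratio test in high-dimensional exploratory factor analysis. *Psychometrika* **86** 442–463. arXiv:2008.06596.

[16] JOHNSTONE, I. M. (2001). On the distribution of the largest eigenvalue in principal components analysis. *Ann. Statist.* **29** 295–327.

[17] JÖRESKOG, K. G. (1967). Some contributions to maximum likelihood factor analysis. *Psychometrika* **32** 443–482.

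[18] KHAMARU, K. and MAZUMDER, R. (2019). Computation of the maximum likelihood estimator in low-rank factor analysis. *Math. Program.* **176** 279–310.

[19] LAWLEY, D. N. (1940). The estimation of factor loadings by the method of maximum likelihood. *Proc. Roy. Soc. Edinburgh* **60** 64–82.

[20] MARCHENKO, V. A. and PASTUR, L. A. (1967). Distribution of eigenvalues for some sets of random matrices. *Math. USSR-Sb.* **1** 457–483.

[21] ONATSKI, A. (2009). Testing hypotheses about the number of factors in large factor models. *Econometrica* **77** 1447–1479.

[22] ONATSKI, A., MOREIRA, M. J. and HALLIN, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. *Ann. Statist.* **41** 1204–1231.

[23] PAUL, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. *Statist. Sinica* **17** 1617–1642.

[24] PILLAI, N. S. and YIN, J. (2012). Edge universality of correlation matrices. *Ann. Statist.* **40** 1737–1763.

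[25] RAMÍREZ, J. A., RIDER, B. and VIRÁG, B. (2011). Beta ensembles, stochastic Airy spectrum, and a diffusion. *J. Amer. Math. Soc.* **24** 919–944.

[26] SUNDBERG, R. and FELDMANN, U. (2016). Exploratory factor analysis: Parameter estimation and scores prediction with high-dimensional data. *J. Multivariate Anal.* **148** 49–59.

[27] TROPP, J. A. (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* **8** 1–230.
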